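\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Quantum-like modeling of the order effect with fuzzy questions:\\ sharp bounds on violation of the QQ-equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum probability is widely used to describe how the order of two questions influences the answers. Its best known prediction, the QQ-equality $qq=0$ of Wang and Busemeyer, is derived for projections. Lebedev and Khrennikov showed by an example that it can fail for positive operator valued measures (POVMs) with the square root state update. The aim of this note is to find what replaces the equality in their model. We prove that $|qq|\le 1/(3\sqrt3)$ in every dimension and for every state. The constant is attained by a four-dimensional model, which is essentially unique. More generally, we find the exact maximum of $|qq|$ under any upper bound on the mean probability of changing the answer to a repeated question. We also obtain the exact maxima for qubits and for the case in which one question is projective. Finally, using Naimark's theorem, we give a necessary and sufficient condition for order effect data to have a model of this type.
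\end{abstract}

\section{Introduction}

The probability calculus of quantum theory has become a working tool in cognitive psychology and decision making, see the monographs \cite{Kh,BB}. One of its attractions is that it can give predictions without free parameters. For two yes--no questions $A$ and $B$, set
\begin{equation}\label{qq}
qq=p(AyBn)+p(AnBy)-p(ByAn)-p(BnAy),
\end{equation}
where, for instance, $p(AyBn)$ is the probability of ``yes'' to $A$ followed by ``no'' to $B$. Wang and Busemeyer \cite{WB} proved that $qq=0$ if the answers are represented by projections. This QQ-equality agrees well with many surveys \cite{WSSB}.

Noisy answers are naturally modeled by POVMs \cite{Y}. Lebedev and Khrennikov \cite{LK} exhibited two qubit POVMs for which the square root update gives $qq\ne0$. They also proposed to test the fuzziness of a question by repeating it. The interplay of order effects with response replicability was studied in \cite{KBDB}, and for general instruments in \cite{OK,FKO,TO}; such instruments may satisfy or violate the QQ-equality. Recently Kang \cite{Kang} reported numerical evidence that symmetric unsharp qubit measurements preserve the equality. Wu \cite{Wu} studied distances between the distributions obtained in the two orders, with exact results mainly for sharp measurements. For projections, the possible sequential probabilities are completely described in \cite{F1,BMKG}. We are not aware of such a description, or of a sharp bound on $qq$, for the model of \cite{LK}.

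This leaves three questions:
\begin{enumerate}
\item How large can $|qq|$ be for POVM-questions, if the dimension is not restricted?
\item How much repeatability must be lost to produce a given value of $qq$?
\item Exactly which data can POVM-questions reproduce?
\end{enumerate}

We answer all three. Section \ref{ex} presents a family of four-dimensional examples. Section \ref{main} contains the main result: these examples are optimal, and essentially no others are. Two restricted models are treated in section \ref{special}, and the third question in section \ref{lift}. The maximal violations are as follows.

\begin{center}
\begin{tabular}{lll}
\toprule
Questions & $\max|qq|$ & Source\\
\midrule
both projective & $0$ & \cite{WB}\\
the qubit pair of \cite{LK} & $(3-\sqrt3)/18\approx0.070$ & section \ref{special}\\
one projective, any dimension & $1/8$ & Proposition \ref{oneproj}\\
arbitrary qubit POVMs & $(51\sqrt{17}-107)/(384\sqrt3)\approx0.155$ & Proposition \ref{qubit}\\
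arbitrary POVMs, any dimension & $1/(3\sqrt3)\approx0.192$ & Theorem \ref{bound}\\
\bottomrule
\end{tabular}
\end{center}

The strategy of bounding quantum correlations by positivity of Gram and moment matrices is due to Tsirelson \cite{Ts} and Navascu\'es, Pironio and Ac\'in \cite{NPA}. It was applied to sequential projective measurements in \cite{BMKG}. The new ingredient here is an explicit positive form that handles the square roots exactly (Lemma \ref{form}).

\section{The examples of maximal violation for POVM-observables}\label{ex}

A \emph{question} $A$ is a pair of positive operators $Ay,An$ on a Hilbert space with $Ay+An=I$. As in the example of \cite{LK}, we use the square root (L\"uders) update. The answer $a\in\{y,n\}$ transforms a state $\rho$ into $\sqrt{Aa}\,\rho\sqrt{Aa}$, up to normalization. Thus
\begin{equation}\label{model}
p(AaBb)=\Tr\big(\rho\sqrt{Aa}\,Bb\,\sqrt{Aa}\big),\qquad
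p(BbAa)=\Tr\big(\rho\sqrt{Bb}\,Aa\,\sqrt{Bb}\big).
\end{equation}
If $A$ is asked twice in a row, starting from $\rho$, the two answers differ with probability
$$
\varepsilon_A=p(AyAn)+p(AnAy)=2\Tr(\rho\,Ay\,An).
$$
We define $\varepsilon_B$ in the same way and call $\varepsilon=(\varepsilon_A+\varepsilon_B)/2$ the \emph{switching probability}.

It is convenient to work with the operators
$$
X=Ay-An,\qquad U_A=\sqrt{Ay}+\sqrt{An},\qquad V_A=\sqrt{Ay}-\sqrt{An},
$$
and with the analogous operators $Y,U_B,V_B$ for $B$. They satisfy
\begin{equation}\label{UV}
-I\le V_A\le I,\quad U_A=\sqrt{2I-V_A^2},\quad X=U_AV_A,\quad
2\varepsilon_A=\Tr\rho\,(U_A^2-I)^2 .
\end{equation}
Code the answers by $\pm1$. In the order $AB$, the mean of their product is the expectation of
\begin{equation}\label{corr}
\sqrt{Ay}\,Y\sqrt{Ay}-\sqrt{An}\,Y\sqrt{An}=\tfrac12(U_AYV_A+V_AYU_A).
\end{equation}
This mean equals one minus twice the probability of disagreement. Hence, for a pure state $\psi$,
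\begin{equation}\label{qqUV}
2\,qq=\re\ip{U_B\psi}{XV_B\psi}-\re\ip{U_A\psi}{YV_A\psi}.
\end{equation}
Exchanging the two answers to $B$ changes the sign of $qq$ and preserves $\varepsilon$.

Now fix $0<\tau\le1/\sqrt3$ and put
\begin{equation}\label{rs}
r=\sqrt{1+2\tau^2},\qquad s=\sqrt{1-2\tau^2}.
\end{equation}
On $\mathbb C^4$ we take $Ay=(I+X)/2$ and $By=(I+Y)/2$, where
\begin{equation}\label{example}
X=\begin{pmatrix}0&0&rs&0\\0&0&0&1\\rs&0&0&0\\0&1&0&0\end{pmatrix},\quad
Y=\begin{pmatrix}0&0&0&-rs\\0&0&1&0\\0&1&0&0\\-rs&0&0&0\end{pmatrix},\quad
\psi=\frac1{\sqrt{1-\tau^2}}\begin{pmatrix}\tau\\s\\0\\0\end{pmatrix}.
\end{equation}
Here $U_A=\operatorname{diag}(r,1,r,1)$ and $U_B=\operatorname{diag}(r,1,1,r)$. The matrices $V_A,V_B$ are obtained from $X,Y$ by replacing $rs$ with $s$. Omitting the common factor $(1-\tau^2)^{-1/2}$, we have
$$
U_A\psi=U_B\psi=(r\tau,s,0,0),\qquad V_A\psi=(0,0,s\tau,s),\qquad V_B\psi=(0,0,s,-s\tau).
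$$
The two scalar products in (\ref{qqUV}) are therefore $\pm\tau s^2(r^2-1)/(1-\tau^2)$. Together with (\ref{UV}), this gives
\begin{equation}\label{curve}
qq=q_\tau:=\frac{2\tau^3(1-2\tau^2)}{1-\tau^2},\qquad
\varepsilon_A=\varepsilon_B=\varepsilon_\tau:=\frac{2\tau^6}{1-\tau^2}.
\end{equation}
As $\tau$ runs over $(0,1/\sqrt3\,]$, the number $\varepsilon_\tau$ increases through $(0,1/9]$. At the endpoint we have $rs=\sqrt5/3$, $\psi=(1,1,0,0)/\sqrt2$ and $qq=1/(3\sqrt3)$.

\section{The sharp QQ-inequalities for POVM-observables}\label{main}

\begin{theorem}\label{bound}
For any two questions on any Hilbert space, any state, and any $0<\tau\le1/\sqrt3$,
\begin{equation}\label{ineq}
|qq|\le\tau^3+\frac{1-3\tau^2}{2\tau^3}\,\varepsilon .
\end{equation}
The model (\ref{example}) gives equality. Consequently, the maximum of $|qq|$ under the condition $\varepsilon\le\varepsilon_\tau$ is exactly $q_\tau$. Moreover,
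\begin{equation}\label{simple}
|qq|\le\frac1{3\sqrt3}\qquad\text{and}\qquad |qq|\le\sqrt{\varepsilon_A+\varepsilon_B},
\end{equation}
and neither right-hand side can be multiplied by a constant smaller than one.
\end{theorem}

We shall write the difference of the two sides of (\ref{ineq}) as a sum of two non-negative terms. Each term involves functions of one question only, so its positivity is a scalar problem.

Put $\omega=\tau^2\in(0,1/3]$, keep $r=\sqrt{1+2\omega}$, and define
$$
m=\frac{2\omega}{1+\omega},\qquad \beta=\tau m,\qquad \kappa=1+\omega m,\qquad \nu=\frac{1-3\omega}{2\tau^3}.
$$
These constants satisfy
\begin{equation}\label{const}
0<m\le\tfrac12,\qquad r^2-\kappa=m,\qquad \beta\nu=1-2m,\qquad
2\tau^3\beta=\beta^2+\omega^2m^2=2\omega^2m .
\end{equation}
Let $g(u)=u(2-u^2)(u^2-\kappa)$, and let $ku-l$ be the affine function that agrees with $g$ at $u=1$ and $u=r$. Put $\alpha=k/\beta$ and $\gamma=l/\beta$.

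\begin{lemma}\label{form}
Let $v\in[-1,1]$, $u=\sqrt{2-v^2}$ and $h=u^2-1$. The Hermitian form on $\mathbb C^3$
\begin{align*}
F_v(z,\xi,\eta)={}&(2\tau^3+\nu h^2)|z|^2-2uv\re(\bar\xi\eta)
+\alpha\big(|\xi|^2-u^2|z|^2\big)+\beta\big(|\eta|^2-v^2|z|^2\big)\\
&+2\gamma\re\big(\bar z(uz-\xi)\big)+2\kappa v\re(\bar z\eta)
\end{align*}
is non-negative. It is positive definite if $u\notin\{1,r\}$. For $u=r$ its zeros are given by $\xi=uz$, $\eta=vz/\tau$. For $u=1$ they are given by $\xi=uz$, $\eta=-\tau vz$.
\end{lemma}

\begin{proof}
The coefficients are real, so it suffices to consider real $z,\xi,\eta$.

\emph{Step 1: completing the square.} Put $d=\xi-uz$ and $e=\beta\eta-v(u^2-\kappa)z$. Since $v^2=1-h$ and $u^2v^2=1-h^2$, substitution gives
\begin{equation}\label{square}
\beta F_v=(e-uvd)^2+(k-1+h^2)d^2+2Rzd+Pz^2,
\end{equation}
where
$$
P=\beta(2\tau^3+\nu h^2)-(1-h)\big(\beta^2+(h-\omega m)^2\big),\qquad R=ku-l-g(u).
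$$
By (\ref{const}) and $m(1+\omega)=2\omega$,
$$
P=2\omega^2m+(1-2m)h^2-(1-h)(2\omega^2m-2\omega mh+h^2)=h(h-2\omega)^2 .
$$
That is, $P=(u^2-1)(u^2-r^2)^2$.

The polynomial $R$ vanishes at $1$ and $r$, and it differs from $u^5-(2+\kappa)u^3$ by an affine function. The second divided differences of $u^5$ and $u^3$ at the points $1,r,u$ are $ru+(1+r+u)(1+r^2+u^2)$ and $1+r+u$. Therefore
$$
R=(u-1)(u-r)\big[ru+(1+r+u)(h+m)\big]=(u-1)(u^2-r^2)\,W,
$$
where $W=h+u+m-(1-m)/(u+r)$. The determinant of the form in $(z,d)$ given by the last three terms of (\ref{square}) is thus
\begin{equation}\label{det}
(k-1+h^2)P-R^2=(u-1)(u^2-r^2)^2\,\Delta,
\end{equation}
with $\Delta=(u+1)(k-1+h^2)-(u-1)W^2$.

\emph{Step 2: $k\ge13/10$.} We have $g(1)=-\omega m$, $g(r)=r(1-2\omega)m$ and $r-1=2\omega/(r+1)$. Hence
$$
(1+\omega)k=(r+1)\big(r(1-2\omega)+\omega\big)=1+\omega-4\omega^2+r(1-\omega).
$$
Squaring shows that $r\ge1+4\omega/5$ for $\omega\le1/3$. It follows that
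$$
(1+\omega)\Big(k-\frac{13}{10}\Big)\ge\frac{7-5\omega-48\omega^2}{10}=\frac{(1-3\omega)(7+16\omega)}{10}\ge0 .
$$

\emph{Step 3: $\Delta>0$.} The square bracket in the formula for $R$ is positive, so $W>0$. From $m\le1/2$ and $u+r<3$ we get $W\le h+u+1/3$. Write $u=1+x$. Then $h=2x+x^2$ and $0\le x\le\sqrt2-1<5/12$, and
$$
\Delta\ge(2+x)\Big(\frac3{10}+(2x+x^2)^2\Big)-x\Big(\frac43+3x+x^2\Big)^2
=\frac35-\frac{133}{90}\,x+\frac{x^3}3 .
$$
The last polynomial decreases on $[0,1]$ and equals $217/25920$ at $x=5/12$. So $\Delta>0$.

\emph{Step 4: conclusion.} By Step 2, the coefficient of $d^2$ in (\ref{square}) is positive. If $u\notin\{1,r\}$, the determinant (\ref{det}) is positive, and $F_v$ is positive definite. If $u\in\{1,r\}$, then $P=R=0$. In that case $F_v\ge0$, with equality exactly when $d=e=0$. Finally, $(u^2-\kappa)/\beta$ equals $1/\tau$ at $u=r$ and $-\tau$ at $u=1$.
\end{proof}

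\begin{proof}[Proof of Theorem \ref{bound}]
Both $qq$ and $\varepsilon$ are linear in the state, and the sign of $qq$ can be reversed by relabeling. So it suffices to bound $qq$ from above for a pure state $\psi$.

By the spectral theorem, we may realize the Hilbert space as an $L^2$ space on which $V_A$ is multiplication by a function $v$ with values in $[-1,1]$. The vectors $\psi$, $U_B\psi$, $V_B\psi$ then become functions. Let $\mathcal F_A$ be the integral of $F_v(\psi,U_B\psi,V_B\psi)$. By the lemma $\mathcal F_A\ge0$, and by (\ref{UV})
\begin{align*}
\mathcal F_A={}&2\tau^3+2\nu\varepsilon_A-2\re\ip{U_B\psi}{XV_B\psi}\\
&+\alpha\big(\|U_B\psi\|^2-\|U_A\psi\|^2\big)+\beta\big(\|V_B\psi\|^2-\|V_A\psi\|^2\big)\\
&+2\gamma\ip{\psi}{(U_A-U_B)\psi}+2\kappa\re\ip{V_A\psi}{V_B\psi}.
\end{align*}
Next we use a spectral representation of $V_B$ and integrate $F_v(\psi,U_A\psi,-V_A\psi)$. This gives the non-negative number
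\begin{align*}
\mathcal F_B={}&2\tau^3+2\nu\varepsilon_B+2\re\ip{U_A\psi}{YV_A\psi}\\
&+\alpha\big(\|U_A\psi\|^2-\|U_B\psi\|^2\big)+\beta\big(\|V_A\psi\|^2-\|V_B\psi\|^2\big)\\
&+2\gamma\ip{\psi}{(U_B-U_A)\psi}-2\kappa\re\ip{V_B\psi}{V_A\psi}.
\end{align*}
In the sum, the terms with $\alpha,\beta,\gamma,\kappa$ cancel. By (\ref{qqUV}),
\begin{equation}\label{sum}
4(\tau^3+\nu\varepsilon-qq)=\mathcal F_A+\mathcal F_B\ge0 .
\end{equation}
This proves (\ref{ineq}). From (\ref{curve}) we have $\tau^3+\nu\varepsilon_\tau=q_\tau$. Since $\nu\ge0$, the statement about the maximum follows.

The first bound in (\ref{simple}) is the case $\tau=1/\sqrt3$, and it is attained. For the second, use $\nu\le1/(2\tau^3)$. If $0<\varepsilon\le2/27$, the choice $\tau^3=\sqrt{\varepsilon/2}$ gives $|qq|\le\sqrt{2\varepsilon}$. If $\varepsilon=0$, let $\tau\to0$. If $\varepsilon>2/27$, the second bound follows from the first. Its constant is optimal because $q_\tau/\sqrt{2\varepsilon_\tau}\to1$ as $\tau\to0$.
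\end{proof}

\subsection{Uniqueness of the optimal questions}

\begin{theorem}\label{unique}
Suppose that a pure state $\psi$ gives equality in (\ref{ineq}) for some $\tau$, and label the answers so that $qq>0$. Then $\psi$ lies in a four-dimensional subspace invariant under both questions, on which the model is unitarily equivalent to (\ref{example}). In dimension less than four, no state, pure or mixed, gives equality.
\end{theorem}

\begin{proof}
By (\ref{sum}), $\mathcal F_A=\mathcal F_B=0$, so both integrands vanish almost everywhere. Apply Lemma \ref{form} to the first one. We obtain $U_B\psi=U_A\psi$ and a decomposition $\psi=\psi_1+\psi_2$ with $U_A\psi_1=r\psi_1$ and $U_A\psi_2=\psi_2$. The second integrand gives such a decomposition for $U_B$. The two decompositions coincide, because $\psi_1=(U_A\psi-\psi)/(r-1)$. In particular, both $V_A^2$ and $V_B^2$ multiply $\psi_1$ by $s^2$ and fix $\psi_2$.

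The conditions on $\eta$ in the lemma read
$$
V_B\psi=\tau^{-1}V_A\psi_1-\tau V_A\psi_2,\qquad
-V_A\psi=\tau^{-1}V_B\psi_1-\tau V_B\psi_2 .
$$
Solving these two linear equations, we find
\begin{equation}\label{rel}
V_B\psi_1=-\tau V_A\psi_2,\qquad V_B\psi_2=\tau^{-1}V_A\psi_1 .
\end{equation}
Taking norms gives $s\|\psi_1\|=\tau\|\psi_2\|$. Hence $\|\psi_1\|=\tau/\sqrt{1-\tau^2}$ and $\|\psi_2\|=s/\sqrt{1-\tau^2}$. Define the unit vectors
$$
e_1=\psi_1/\|\psi_1\|,\qquad e_2=\psi_2/\|\psi_2\|,\qquad e_3=V_Ae_1/s,\qquad e_4=V_Ae_2 .
$$
Then (\ref{rel}) says that $V_Be_1=-se_4$ and $V_Be_2=e_3$. So $e_1,\dots,e_4$ are joint eigenvectors of $(U_A,U_B)$ with the distinct pairs of eigenvalues $(r,r)$, $(1,1)$, $(r,1)$, $(1,r)$. They are therefore orthonormal. Applying $V_A$ and $V_B$ once more gives
$$
V_Ae_3=se_1,\qquad V_Ae_4=e_2,\qquad V_Be_3=e_2,\qquad V_Be_4=-se_1 .
$$
Thus their span is invariant, and in this basis the model is (\ref{example}).

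If a mixed state gives equality, then by linearity so does each of its eigenvectors with a non-zero eigenvalue. This proves the last statement.
\end{proof}

\section{Qubit questions and the case of one projective question}\label{special}

\begin{proposition}\label{qubit}
Two questions on $\mathbb C^2$ satisfy the QQ-equality for all states if and only if they commute or $\Tr Ay=\Tr By=1$. The maximum of $|qq|$ over all questions and states on $\mathbb C^2$ is $(51\sqrt{17}-107)/(384\sqrt3)$.
\end{proposition}

\begin{proof}
Commuting questions give $qq=0$. So write $X=x_0I+\vec x\cdot\vec\sigma$ and $Y=y_0I+\vec y\cdot\vec\sigma$ in terms of the Pauli matrices, and assume that $\vec x,\vec y$ are linearly independent. Let $\chi$ be the angle between them.

Write the eigenvalues of $X$ as $\sin2\theta_1,\sin2\theta_2$ with $|\theta_i|\le\pi/4$. Those of $U_A$ and $V_A$ are $\sqrt2\cos\theta_i$ and $\sqrt2\sin\theta_i$. Put
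$$
w_A=\sin(\theta_1+\theta_2),\qquad t_A=\cos(\theta_1-\theta_2),\qquad K_A=w_A(1-t_A).
$$
Then $|w_A|\le t_A<1$, $x_0=w_At_A$ and $|\vec x|^2=(1-w_A^2)(1-t_A^2)$. Define $w_B,t_B,K_B$ likewise.

In the eigenbasis of $X$, the operator (\ref{corr}) has entries $\sin(\theta_i+\theta_j)Y_{ij}$, whereas $(XY+YX)/2$ has entries $\sin(\theta_i+\theta_j)\cos(\theta_i-\theta_j)Y_{ij}$. Their difference is $K_A\,\vec y_\perp\cdot\vec\sigma$, where $\vec y_\perp$ is the component of $\vec y$ orthogonal to $\vec x$. Define $\vec x_\perp$ symmetrically. Then
\begin{equation}\label{bloch}
2\,qq=\Tr(\rho\,\vec D\cdot\vec\sigma),\qquad \vec D=K_B\,\vec x_\perp-K_A\,\vec y_\perp .
\end{equation}
The vectors $\vec x_\perp,\vec y_\perp$ are linearly independent. So $\vec D=0$ if and only if $w_A=w_B=0$, which is equivalent to $x_0=y_0=0$. This proves the first statement.

The maximum of $|qq|$ over states is $|\vec D|/2$, and
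$$
|\vec D|^2=\sin^2\!\chi\,\big(D_1^2+D_2^2+2D_1D_2\cos\chi\big),\qquad D_1=K_A|\vec y|,\quad D_2=K_B|\vec x|.
$$
To maximize this, we may assume that $w_A$, $w_B$ and $c=\cos\chi$ are non-negative. For fixed $w_A,w_B$, both $D_1$ and $D_2$ are largest when $t_A=w_A$ and $t_B=w_B$. These values are realized by taking $\theta_1=\pi/4$ for each question.

Put $L=(1-w_A)(1-w_B)$, $Z=w_Aw_B$ and $S=w_A+w_B=1-L+Z$. Then $D_1=Lw_A(1+w_B)$ and $D_2=Lw_B(1+w_A)$, so
$$
|\vec D|^2=(1-c^2)L^2\Big[\frac{1+c}2(S+2Z)^2+\frac{1-c}2(S^2-4Z)\Big].
$$
For fixed $L$ and $c$ this is a convex function of $Z$. Since $S\ge2\sqrt Z$, we have $0\le Z\le(1-\sqrt L)^2$, and it suffices to examine the two endpoints. At the left endpoint one of $w_A,w_B$ vanishes, and $|\vec D|\le1/4$. At the right endpoint $w_A=w_B=w$, and
$$
|\vec D|=\sqrt{2(1-c^2)(1+c)}\;w(1-w)^2(1+w).
$$
The square root has its maximum $8/(3\sqrt3)$ at $c=1/3$. The polynomial in $w$ has derivative $(1-w)(1-w-4w^2)$, so its maximum is $(51\sqrt{17}-107)/512$, at $w=(\sqrt{17}-1)/8$. The product of the two maxima exceeds $1/4$, and half of it is the stated value.
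\end{proof}

The first statement proves, and supplies a converse to, the pattern observed numerically in \cite{Kang}. Its sufficiency part is an elementary extension of the anticommutator formula for projective correlations \cite{F2}.

In the example of \cite{LK}, whose effects have off-diagonal entries $\pm1/(2\sqrt3)$, we have $\vec x=(-1/\sqrt3,0,-1/3)$, $\vec y=(-1/\sqrt3,0,1/3)$ and $K_B=-K_A=1/\sqrt3-1/3$. Formula (\ref{bloch}) gives $\vec D=(-K_B/\sqrt3,0,0)$. Its largest violation is therefore $(3-\sqrt3)/18$.

\begin{proposition}\label{oneproj}
If $By$ is a projection, then $|qq|\le1/8$ in every dimension. The bound is attained on $\mathbb C^2$.
\end{proposition}

\begin{proof}
We may take a pure state. Here $U_B=I$ and $V_B=Y$. Put $J=U_A-I$ and $\delta=(\sqrt3-1)/2$. Since $\re\ip\psi{XY\psi}=\re\ip\psi{YU_AV_A\psi}$, formula (\ref{qqUV}) can be written as
$$
2\delta\,qq=\re\ip{(\delta-J)\psi}{YJV_A\psi}-\re\ip{J\psi}{Y(\delta-J)V_A\psi}.
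$$
Using $\|Y\|\le1$ and the inequality of arithmetic and geometric means, we get
$$
4\delta|qq|\le\delta\|(\delta-J)\psi\|^2+\delta^{-1}\|JV_A\psi\|^2+\|J\psi\|^2+\|(\delta-J)V_A\psi\|^2 .
$$
As $V_A^2=I-2J-J^2$, the right-hand side is $\ip\psi{\varphi(J)\psi}$, where
\begin{align*}
\varphi(x)&=(\delta+1-2x-x^2)\big((\delta-x)^2+x^2/\delta\big)\\
&=\delta/2-x(x-\delta)^2\big((2+\sqrt3)x+6+2\sqrt3\big).
\end{align*}
Since $J\ge0$, we have $\varphi(J)\le\delta/2$, and the bound follows. For equality, take $w_A=t_A=1/2$, $|\vec y|=1$ and $\chi=\pi/2$ in (\ref{bloch}).
\end{proof}

\section{Lifting of data to POVMs: a criterion from Naimark's theorem}\label{lift}

In \cite{LK}, Naimark's theorem is used to replace POVMs by projections. The lifted questions have $qq=0$, so they cannot reproduce the original sequential probabilities when $qq\neq0$. We use the theorem for a different purpose, namely to construct questions that reproduce given probabilities exactly.

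Consider the polynomials and functions
$$
\pi_0=1+t^2,\qquad \pi_y=2t,\qquad \pi_n=1-t^2,\qquad f_i=\pi_i/\pi_0\quad(i=0,y,n).
$$
On $[0,1]$ we have $f_y,f_n\ge0$ and $f_y^2+f_n^2=1$, and $f_y$ increases from $0$ to $1$. So questions $A$ correspond bijectively to operators $0\le T_A\le I$, through $\sqrt{Aa}=f_a(T_A)$.

Let $M$ be a linear map from real polynomials of degree at most four to real symmetric $3\times3$ matrices, indexed by $0,y,n$. We call $M$ \emph{admissible} if the two block matrices
\begin{equation}\label{hankel}
\big[M(t^{i+j})\big]_{i,j=0}^{2}\qquad\text{and}\qquad
\big[M(t^{i+j+1}-t^{i+j+2})\big]_{i,j=0}^{1}
\end{equation}
are positive semidefinite. We need two known facts.
\begin{enumerate}
\item \emph{The matrix Hausdorff moment theorem} \cite{DS,CDFK}. The map $M$ is admissible if and only if $M(q)=\int_0^1q\,d\mu$ for some finite measure $\mu$ whose values are positive semidefinite matrices.
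\item \emph{Naimark's theorem} \cite[Chapter 4]{Pa}. Every such measure has the form $\mu_{ij}(\cdot)=\ip{\eta_i}{E(\cdot)\eta_j}$, where $E$ is a projection valued measure on $[0,1]$ acting in some Hilbert space and the $\eta_i$ are vectors in that space.
\end{enumerate}

\begin{theorem}\label{criterion}
Eight numbers $p(AaBb)$, $p(BbAa)$ have a representation (\ref{model}) if and only if there are admissible maps $M,N$ such that $M_{00}(\pi_0^2)=1$ and, for all $i,j\in\{0,y,n\}$ and $a,b\in\{y,n\}$,
\begin{gather}
M_{ij}(\pi_0^2)=N_{00}(\pi_i\pi_j),\quad N_{ij}(\pi_0^2)=M_{00}(\pi_i\pi_j),\quad
M_{0j}(\pi_0\pi_i)=N_{0i}(\pi_0\pi_j),\label{gram}\\
p(AaBb)=N_{aa}(\pi_b^2),\qquad p(BbAa)=M_{bb}(\pi_a^2).\label{data}
\end{gather}
\end{theorem}

\begin{proof}
Suppose that a model is given. After purifying the state and tensoring the questions with the identity, we may assume that the state is a vector $\psi$. Put $\xi_i=f_i(T_A)\psi$ and $\eta_j=f_j(T_B)\psi$, and define
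$$
M_{ij}(q)=\re\ip{\eta_i}{(q/\pi_0^2)(T_A)\,\eta_j},\qquad
N_{ij}(q)=\re\ip{\xi_i}{(q/\pi_0^2)(T_B)\,\xi_j}.
$$
These maps are admissible by the spectral theorem and the first fact, and $M_{00}(\pi_0^2)=\|\psi\|^2=1$. In the three equations (\ref{gram}), both sides equal $\ip{\eta_i}{\eta_j}$, $\ip{\xi_i}{\xi_j}$ and $\re\ip{\xi_i}{\eta_j}$, respectively. Equations (\ref{data}) restate (\ref{model}).

Conversely, let $M,N$ be given. Represent $M$ by a measure $\mu$ and apply Naimark's theorem to $\pi_0^2\,d\mu$. We obtain a Hilbert space $\mathcal K_A$, an operator $0\le T_A\le I$ on it, and vectors $\eta_j$ with
$$
M_{ij}(q)=\ip{\eta_i}{(q/\pi_0^2)(T_A)\,\eta_j}.
$$
Set $\xi_i=f_i(T_A)\eta_0$. In the same way, $N$ gives a space $\mathcal K_B$, an operator $T_B$ and vectors $\xi_i'$. Set $\eta_j'=f_j(T_B)\xi_0'$.

Equations (\ref{gram}) say that the families $(\xi_i,\eta_j)$ and $(\xi_i',\eta_j')$ have the same Gram matrix. We may therefore identify the two families, and their spans with one space $\mathcal L$. Both $\mathcal K_A$ and $\mathcal K_B$ are then subspaces of
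$$
\mathcal H=\mathcal L\oplus(\mathcal K_A\ominus\mathcal L)\oplus(\mathcal K_B\ominus\mathcal L).
$$
Extend $T_A$ by zero on $\mathcal K_A^\perp$ and $T_B$ by zero on $\mathcal K_B^\perp$. Take the corresponding questions and the unit vector $\psi=\xi_0=\eta_0$. Then $\sqrt{Aa}\,\psi=\xi_a=\xi_a'\in\mathcal K_B$, so the probability of $AaBb$ is
$$
\ip{\xi'_a}{f_b(T_B)^2\xi'_a}=N_{aa}(\pi_b^2).
$$
The opposite order is treated in the same way.
\end{proof}

Thus the existence of a model, with no restriction on its dimension, is a single semidefinite feasibility problem. It consists of linear equations and four matrix inequalities, two of size $9$ and two of size $6$.

\subsection{Interpretation of the bounds and experimenting}

Passing from projections to POVMs does not deprive the model of parameter-free predictions. A value $|qq|>1/(3\sqrt3)$ rules out every model (\ref{model}), whatever the mental state and its dimension. Within this class, a value above $1/8$ shows that both questions are fuzzy, and a value above the constant of Proposition \ref{qubit} shows that the dimension is at least three. By Theorem \ref{unique} and compactness, the maximum in dimension three is strictly below $1/(3\sqrt3)$. We have not determined it.

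Theorem \ref{bound} also makes the repetition test proposed in \cite{LK} quantitative. One draws four groups from the same population and asks them $AB$, $BA$, $AA$ and $BB$. The first two groups give $qq$, and the other two give $\varepsilon$. All the inequalities (\ref{ineq}) must hold; for instance, $\tau=1/2$ gives
$$
|qq|\le\tfrac18+\varepsilon .
$$
So $|qq|=0.15$ requires that, on average over the two questions, at least $2.5\%$ of respondents reverse their answer on immediate repetition. If nobody does, the QQ-equality is recovered.

A violation of (\ref{ineq}) would be evidence against the square root update, and would call for more general instruments such as those of \cite{OK,FKO}. For these no nontrivial bound holds (compare the examples in \cite{TO,Wu}). Indeed, take two bits, both set to ``yes''. Let $A$ read the first bit, and let $B$ read the second bit and flip the first. Then $\varepsilon=0$ and $qq=-1$.

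\end{document}
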